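# The size-Ramsey number of a path lies between 4.6n and 21n

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\hat R_r(P_n)$ be the least number of edges of a graph in which every $r$-colouring of the edges contains a monochromatic path on $n$ vertices. Write $\hat R=\hat R_2$. Logarithms are natural.

Beck [3] proved that $\hat R(P_n)<900n$ for large $n$. After several improvements, Dudek and Prałat [6] obtained $5n/2-15/2\le\hat R(P_n)\le74n$. Bal and DeBiasio [2] then raised the lower bound. To my knowledge, the best previous bounds are
$$(3.75-o(1))n\le \hat R(P_n)\le 74n .$$
For many colours, Krivelevich [9] proved $\hat R_r(P_n)=O(r^2\log r)\,n$. Dudek and Prałat [7] gave the explicit bound $600(r^2\log r)n$, and Beke, Li and Sahasrabudhe [4] showed that this order of magnitude is correct.

We improve both two-colour bounds and the multicolour constant.

**Theorem 1.**

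(a) $\hat R(P_n)<21n$ and $\hat R_3(P_n)<56n$ for all large $n$.

(b) $\limsup_{n\to\infty}\hat R_r(P_n)/n\le(e+o(1))\,r^2\log r$ as $r\to\infty$.

(c) $\hat R(P_n)\ge(4.6-o(1))n$.

The upper bounds come from a structural result. In a bounded-degree expander of large girth, however weak the expansion, there is a path whose order is almost the value of a linear program (Section 2). Duality then describes the sparse graphs of large girth with no long path (Section 3). These graphs are too few for a random graph to be a union of $r$ of them (Sections 4 and 5). Section 6 proves the lower bound and is independent of the rest.

We use Menger's theorem, linear programming duality, and the following two results.

* **Edmonds [8].** A nonnegative vector on the edges of a graph is a convex combination of matchings if and only if its sum is at most $1$ at each vertex and at most $\lfloor |S|/2\rfloor$ inside each vertex set $S$.
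* **McDiarmid [10].** Let $X$ be a function of independent variables, and suppose that changing the $i$-th variable changes $X$ by at most $d_i$. Then each of the events $X\ge\mathbb EX+t$ and $X\le \mathbb EX-t$ has probability at most $\exp(-2t^2/\sum d_i^2)$.

## 2. Long paths in expanders of large girth

A graph $H$ is a *$\gamma$-expander* if $e(S,V\setminus S)\ge\gamma\min(|S|,|V\setminus S|)$ for all $S\subseteq V=V(H)$.

Take a variable $x_{v,\sigma}\ge0$ for every vertex $v$ and every set $\sigma$ of two edges at $v$. Let $\tau(H)$ be the maximum of $\sum_{v,\sigma} x_{v,\sigma}$ subject to
$$\sum_\sigma x_{v,\sigma}\le1\quad(v\in V),\qquad \sum_{\sigma\ni uv}x_{u,\sigma}=\sum_{\sigma\ni uv}x_{v,\sigma}\quad(uv\in E(H)).\tag{1}$$
This is a relaxation of the largest order of a 2-regular subgraph.

**Theorem 2.** For all $\Delta,\gamma,\varepsilon>0$ there is $g$ with the following property. Every $\gamma$-expander $H$ on $h\ge g$ vertices, with maximum degree at most $\Delta$ and girth at least $g$, contains a path on at least $\tau(H)-\varepsilon h$ vertices.

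This follows from the next two lemmas: choose $\ell$ by Lemma 4 with $\varepsilon/9$ in place of $\varepsilon$, and then take $g$ large. Throughout, "disjoint" means vertex-disjoint.

**Lemma 3.** Let $H$ have $h$ vertices, maximum degree at most $\Delta$ and girth at least $g$. For every $\ell$, it contains disjoint $\ell$-vertex paths covering at least $\tau(H)-(\ell+1)(\Delta+3)h/g$ vertices.

*Proof.* We use a gadget in the style of Tutte's reduction of factors to matchings. The gadget of $v$ consists of two adjacent vertices $v',v''$ and, for each edge $f$ at $v$, a vertex $(v,f)$ adjacent to both. For each edge $f=uv$, also join $(u,f)$ to $(v,f)$. Call the resulting graph $\hat H$.

Fix an optimal solution of (1). Give $v$ the random state $\sigma$ with probability $x_{v,\sigma}$, and the state $\emptyset$ otherwise. States select edges of $\hat H$ as follows.

* The state $\emptyset$ selects $v'v''$.
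* The state $\{f,f'\}$, listed in a fixed order, selects $v'(v,f)$ and $v''(v,f')$.
* Any state also selects $(v,f)(u,f)$ for each edge $f=uv$ that it does not contain.

By (1), the states of $u$ and $v$ select $(v,f)(u,f)$ with the same probability. So the selection probabilities define a fractional perfect matching $\hat x$ of $\hat H$.

We claim that $(1-1/g)\hat x$ satisfies Edmonds' conditions. If $|S|\ge g$, its sum inside $S$ is at most $(1-1/g)|S|/2\le(|S|-1)/2$. If $|S|<g$, the vertices whose gadgets meet $S$ induce a forest in $H$. By (1), their states can be coupled along this forest so that adjacent vertices agree about their common edge. Hence $\hat x$ restricted to $S$ is an average of matchings. This proves the claim.

Take a random matching with edge probabilities $(1-1/g)\hat x$. It misses each vertex of $\hat H$ with probability $1/g$. Let $F$ consist of the edges $f=uv$ for which both $(u,f)$ and $(v,f)$ are matched inside their gadgets. Then $F$ has maximum degree at most 2.

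Call $v$ *defective* if the matching misses $v'$, $v''$, or $(u,uv)$ for some neighbour $u$. A non-defective $v$ has $F$-degree 0 if $v'v''$ is in the matching, and $F$-degree 2 otherwise. Let $X$ count the vertices $v$ with $v'v''$ not in the matching, and let $Y$ count the defective vertices. Then $\mathbb EX\ge\tau(H)$ and $\mathbb EY\le(\Delta+2)h/g$.

The graph $F$ covers at least $X-Y$ vertices with at most $Y+h/g$ paths and cycles. Cutting these into $\ell$-vertex paths loses fewer than $\ell$ vertices from each. Taking expectations proves the lemma. ∎

**Lemma 4.** For all $\Delta,\gamma>0$ and $0<\varepsilon<1/8$ there are $\ell$ and $g$ with the following property. Let $H$ be a $\gamma$-expander on $h\ge g$ vertices, with maximum degree at most $\Delta$ and girth at least $g$. If $H$ contains disjoint $\ell$-vertex paths $Q_1,\dots,Q_k$, then it contains a path on at least $k\ell-8\varepsilon h$ vertices.

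*Proof.* Put $D=\lceil\Delta/(\gamma\varepsilon^2)\rceil+1$ and $c=\gamma\varepsilon^2/(2D\Delta)$. Choose $\theta>0$ small in terms of $\varepsilon,D,c$, and put $c_1=\varepsilon^Dc\theta^2/4$. Then choose
$$\ell>\max\{\theta^{-2},\ D/c_1,\ (D+1)/\varepsilon\},$$
and finally choose $g>2\ell+2D$ large. Write $u=h/\ell$, so that $k\le u$.

For $i\ne j$, a *link from $i$ to $j$* is a path on at most $D$ vertices that starts among the last $\lceil\varepsilon\ell\rceil$ vertices of $Q_i$ and ends among the first $\lceil\varepsilon\ell\rceil$ vertices of $Q_j$. Its *support* is the set of $s\notin\{i,j\}$ such that it meets $Q_s$. A pair $(I,J)$ of disjoint subsets of $[k]$ is *large* if $|I|,|J|\ge\varepsilon u$.

*Step 1: every large pair has at least $ch$ disjoint links from $I$ to $J$.*

The two relevant unions of end segments each have at least $\varepsilon^2h$ vertices. By expansion and Menger's theorem, they are joined by at least $\gamma\varepsilon^2h$ edge-disjoint paths. Since $e(H)\le\Delta h/2$, at least half of these paths have at most $D$ vertices. Each vertex lies on at most $\Delta$ of them, so a greedy choice gives $ch$ disjoint ones.

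*Step 2: there is $R\subseteq[k]$ with $|R|\le2\varepsilon u$ such that every large pair has at least $c_1h$ disjoint links from $I$ to $J$ with supports in $R$.*

We choose $R$ at random. There are too many large pairs for a union bound, so we first pass to small "fingerprints", as in the container method.

For a family of links, let $d_s$ be the number of its members whose support contains $s$. Call a pair $(I',J')$ *rich* if $|I'|,|J'|\le2\theta u$ and there is a family of at least $c\theta^2h/2$ disjoint links from $I'$ to $J'$ with
$$\sum_sd_s^2\le3\theta^4\ell^2u .$$

Every large pair $(I,J)$ contains a rich pair. To see this, take the family from Step 1. Retain each index of $I\cup J$ independently with probability $\theta$, and retain a link if both its end indices are retained.

At most $\ell$ links of the family have a given $s$ in their support. No two of them share an end index $i$, because together with $Q_i$ and $Q_s$ they would contain a cycle of length at most $2\ell+2D$. So they are retained independently, and the retained family satisfies
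$$\mathbb Ed_s^2\le\theta^4\ell^2+\theta^2\ell\le2\theta^4\ell^2.$$
The expected number of retained links is at least $c\theta^2h$, and the retained sets satisfy $\mathbb E|I'|,\mathbb E|J'|\le\theta u$. Changing one index changes each of these quantities, and also $\sum d_s^2$, by $O_{\ell,D}(1)$. By McDiarmid's inequality, $(I',J')$ is rich with positive probability when $h$ is large.

Fix a witnessing family for each rich pair. Put each index into $R$ independently with probability $\varepsilon$. In a witnessing family, the expected number of links with support in $R$ is at least $\varepsilon^Dc\theta^2h/2=2c_1h$. The index $s$ affects this number by at most $d_s$. So the number is below $c_1h$ with probability at most
$$\exp\Big(-\frac{2c_1^2h^2}{3\theta^4\ell^2u}\Big)=\exp\big(-\varepsilon^{2D}c^2u/24\big).$$
This bound does not depend on $\theta$, while the number of rich pairs is at most $(e/(2\theta))^{4\theta u}$. For small $\theta$ the union bound therefore tends to 0 as $h\to\infty$. Also $|R|\le2\varepsilon u$ with probability tending to 1. This completes Step 2.

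*Step 3: linking the paths.*

We adapt the depth-first search argument of [5, 6]. Maintain a partition of $[k]\setminus R$ into a set $U$, a stack and a set $W$. Initially every index is in $U$. Repeat the following.

* If the stack is empty, push any index from $U$.
* Otherwise let $i$ be the top index. If some link from $i$ to an index $j\in U$ has support in $R$ and is disjoint from all links chosen so far, choose it and push $j$. If there is no such link, move $i$ to $W$.

Each step decreases $|U|-|W|$ by one. Stop when $|U|=|W|$.

The chosen links contain at most $Du<c_1h$ vertices. If $(W,U)$ were large, Step 2 would give a link from some $i\in W$ to $U$, with support in $R$, avoiding all chosen links. That link was available when $i$ was moved to $W$, a contradiction. Hence the stack has at least $k-4\varepsilon u$ indices.

Consecutive indices $i,j$ of the stack are joined by a chosen link, which meets no other path of the stack. By the girth condition, this link meets $Q_i$ in an initial subpath of the link and $Q_j$ in a terminal subpath. Trim it so that it meets each of them in one vertex. It now joins one of the last $2\varepsilon\ell$ vertices of $Q_i$ to one of the first $2\varepsilon\ell$ vertices of $Q_j$. Concatenating gives a path on at least $(1-4\varepsilon)\ell(k-4\varepsilon u)\ge k\ell-8\varepsilon h$ vertices. ∎

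## 3. The dual structure

An *$m$-certificate* of a graph $J$ is a partition $V(J)=K\cup A\cup B\cup L\cup T$ such that:

* **(C1)** $|K|+2|A|+4|B|=m$.
* **(C2)** Every vertex of $L$ has at most one neighbour in $K\cup L$.
* **(C3)** $J[T]$ is a forest. Each of its trees sends exactly one edge to $K\cup A\cup L$, and that edge ends in $L$.

**Lemma 5.** If $m$ is an integer with $\tau(J)\le m\le|V(J)|$, then $J$ has an $m$-certificate.

*Proof.* Consider real functions $w$ on ordered pairs of adjacent vertices with $w(u,v)=-w(v,u)$. Let $w_1(v)\ge w_2(v)$ be the two largest entries of the list $(w(v,u))_{u\in N(v)}$, with missing entries read as $-\infty$. Put
$$y_v=\max\{0,\ 1+(w_1(v)+w_2(v))/2\}.$$
Linear programming duality applied to (1) gives $\tau(J)=\min_w\sum_vy_v$.

The minimum is attained by an integer-valued $w$. To see this, take one uniform $\zeta\in(0,1)$ and replace every value $w$ by $\lfloor \zeta+w/2\rfloor-\lfloor \zeta-w/2\rfloor$. This map is odd and nondecreasing, and its mean is $w$. At a vertex of degree at least 2, put $\sigma=(w_1+w_2)/2$. The new value of $\sigma$ is the average of
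$$\lfloor \zeta+w_1/2\rfloor-\lfloor \zeta-w_2/2\rfloor\quad\text{and}\quad\lfloor \zeta+w_2/2\rfloor-\lfloor \zeta-w_1/2\rfloor .$$
It has mean $\sigma$ and lies in $[\lfloor\sigma\rfloor,\lceil\sigma\rceil]$, where $\max\{0,1+\cdot\}$ is affine. So each $y_v$ is preserved in expectation.

Among the optimal integer-valued $w$, choose one minimising $\sum|w|$. Then
$$w_1(v)>\max\{0,w_2(v)\}\ \Longrightarrow\ y_v=0.\tag{2}$$
Indeed, otherwise $y_v\ge1/2$, and we may decrease the largest value $w(v,u)$ by 1. This decreases $y_v$ by $1/2$, increases $y_u$ by at most $1/2$, and decreases $\sum|w|$.

Classify the vertices by $w_2$:
$$B:\ w_2\ge3,\qquad A:\ w_2\in\{1,2\},\qquad K:\ w_2=0,\qquad L:\ w_2\in\{-1,-2\},\qquad T:\ w_2\le-3.$$
Then $|K|+2|A|+4|B|\le\sum y_v\le m$.

By (2), $w_1\le0$ on $K\cup L$. So $w$ vanishes on the edges inside $K\cup L$. A vertex of $L$ has at most one such edge, which gives (C2).

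By (2), $y$ vanishes on $T$. Antisymmetry gives $\sum_{v\in C}y_v\ge|C|$ for every cycle $C$, so $J[T]$ is a forest.

Let each non-isolated $v\in T$ mark one edge attaining $w_1(v)$. Suppose that $v\in T$, $u\notin B$, and $v$ does not mark the edge $vu$. Then $w(u,v)\ge3>w_2(u)$. By (2), $y_u=0$, so $u\in T$ and $u$ marks $uv$. Thus a tree of $J[T]$ with $j$ vertices meets at most $j$ edges that avoid $B$. It therefore sends at most one edge to $K\cup A\cup L$.

If a tree sends no such edge, move any one of its vertices to $L$. If its edge ends in $K\cup A$, move the tree's end of that edge to $L$. This preserves (C2) and establishes (C3).

Finally, if $|K|+2|A|+4|B|<m$, then $L\cup T\neq\emptyset$, so $L\ne\emptyset$ by (C3). Move a vertex from $L$ to $K$ and restore (C3) as above. Repeating this gives (C1). ∎

## 4. Reduction to counting

Call a graph *$m$-tame* if each of its components with more than $m$ vertices has an $m$-certificate. Fix an integer $q\ge1$ and a real $\mu>0$. Put $N=qm$ and $p=\mu/m$, and define
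$$Z=\sum_{H\text{ an }m\text{-tame graph on }[N]}p^{e(H)},\qquad \Psi(q,\mu)=\limsup_{m\to\infty}\frac{\log Z}m .$$

**Proposition 6.** If $c>0$ and $r\,\Psi(q,\mu)<c\log\dfrac{e\mu q^2}{2c}$, then $\hat R_r(P_n)\le(c+o(1))n$.

*Proof.* Let $G$ be a uniformly random graph on $[N]$ with $M=\lfloor cm\rfloor$ edges, and fix $\delta>0$. It suffices to show that asymptotically almost surely (a.a.s.) every $r$-colouring of $G$ has a monochromatic path on at least $(1-\delta)m$ vertices.

Fix a small $\varepsilon>0$. We use two standard facts about random graphs of bounded average degree. There is $\Delta$ such that a.a.s. at most $\varepsilon m$ edges meet vertices of degree above $\Delta$. For every fixed $g$, a.a.s. there are at most $\varepsilon m$ cycles shorter than $g$.

Put $\gamma=\varepsilon/(rq(1+\log_2q))$, and take $g$ from Theorem 2 with parameters $\Delta,\gamma,\delta/q$. Suppose that $G$ has both properties above, and has a colouring with no monochromatic path on at least $(1-\delta)m$ vertices.

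Delete at most $2\varepsilon m$ edges to make the maximum degree at most $\Delta$ and the girth at least $g$. Then, while some monochromatic component with more than $m$ vertices is not a $\gamma$-expander, delete the edges of a violating cut. Charge them equally to the vertices on the smaller side. In each colour a vertex is charged at most $1+\log_2q$ times, and less than $\gamma$ each time. So at most $\varepsilon m$ further edges are deleted.

By Theorem 2, every remaining monochromatic component $J$ with more than $m$ vertices satisfies $\tau(J)\le(1-\delta)m+(\delta/q)N=m$. By Lemma 5, $G$ is an edge-disjoint union of $r$ tame graphs and at most $3\varepsilon m$ other edges. The number of $M$-edge graphs of this kind is at most
$$p^{-M}Z^r\sum_{j\le3\varepsilon m}\frac{(pN^2/2)^j}{j!}\le p^{-M}Z^re^{O(\varepsilon\log(1/\varepsilon))m}.$$
The total number of $M$-edge graphs on $[N]$ is
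$$\binom{\binom N2}{M}=p^{-M}\exp\Big(cm\log\frac{e\mu q^2}{2c}+o(m)\Big).$$
For small $\varepsilon$, the ratio tends to zero. ∎

## 5. Counting tame graphs

Put
$$\eta(x)=-x\log x,\qquad Q(s)=4.5s^2-4.7s,\qquad E(t)=0.0035\,e^{9t},$$
with $\eta(0)=0$. We use the tangent bound $\eta(x)\le x_0-x-x\log x_0$. Equivalently, $\eta(x)-\lambda x\le e^{-1-\lambda}$ for every real $\lambda$.

**Lemma 7.** Let $k,a,b\ge0$ satisfy $k+2a+4b=1$, and put $t=a+1.2b$. Then
$$\Phi(k,a,b):=\eta(k)+\eta(a)+\eta(b)+Q(k+a+b)+(1+9k)E(t)+4.5E(t)^2\le-0.02 .$$

*Proof.* Note that $0\le t\le1/2$.

*The case $b=0$.* Here $\Phi$ equals $\Phi_0(t)=\eta(1-2t)+\eta(t)+F(t)$, where
$$F(t)=Q(1-t)+(10-18t)E(t)+4.5E(t)^2 .$$
We have $F''=9+81E\cdot(6-18t+18E)$. The last factor is smallest when $E=1/9$, where $t<0.39$, so it is positive. Thus $F$ is convex.

For $0<\rho<1/2$, the tangent bound gives
$$\Phi_0(t)\le U_\rho(t):=t-\rho-(1-2t)\log(1-2\rho)-t\log\rho+F(t).$$
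Each $U_\rho$ is convex, so on an interval it is largest at an endpoint. The endpoint values, rounded up, are as follows.

| interval | $\rho$ | $U_\rho$ at left end | $U_\rho$ at right end |
|---|---|---|---|
| $[0,\,0.15]$ | 0.08 | −0.070 | −0.073 |
| $[0.15,\,0.3]$ | 0.22 | −0.081 | −0.067 |
| $[0.3,\,0.4]$ | 0.36 | −0.077 | −0.064 |
| $[0.4,\,0.45]$ | 0.43 | −0.066 | −0.064 |
| $[0.45,\,0.5]$ | 0.47 | −0.059 | −0.055 |

Hence $\Phi_0\le-0.05$ on $[0,1/2]$.

*The case $b>0$.* Now $0<t<1/2$ and
$$a=t-1.2b,\qquad k=1-2t-1.6b,\qquad k+a+b=1-t-1.8b.$$
For $0\le d\le x$, Taylor's theorem gives $\eta(x-d)\le\eta(x)+d(1+\log x)-d^2/(2x)$. Therefore
$$\Phi\le\Phi_0(t)+\eta(b)-\lambda(t)b+\Big(14.58-\frac{1.44}{2t}-\frac{1.28}{1-2t}\Big)b^2,$$
where
$$\lambda(t)=-1.2(1+\log t)-1.6(1+\log(1-2t))+1.8(4.3-9t)+14.4E(t).$$
By Cauchy–Schwarz, the coefficient of $b^2$ is at most $14.58-(1.2+\sqrt{1.28})^2<9.2$. The function $\lambda$ is convex, with $\lambda(0.34)>3.62$ and $-0.06<\lambda'(0.34)<0$. So $\lambda>3.6$ on $(0,1/2)$.

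It remains to bound $\varphi(b)=\eta(b)-3.6b+9.2b^2$ for $b\le1/4$. For $b\le0.06$ we have $\varphi(b)\le\eta(b)-3b\le e^{-4}<0.022$. On $[0.06,1/4]$ the function $\varphi$ is convex, and $\varphi(1/4)<0.022$. Thus $\Phi\le-0.05+0.022<-0.02$. ∎

We divide each tame graph into *blocks*. Every component with more than $m$ vertices is a *certified block*. Group the other components into blocks of at most $m$ vertices, by repeatedly merging two groups that each have at most $m/2$ vertices. There is then one *exceptional* block with at most $m/2$ vertices, possibly empty. There are between $1$ and $2q$ other blocks, each with more than $m/2$ vertices.

**Lemma 8.** For every $q$, we have $\Psi(q,9)\le q(\log q+4.7)-0.01$.

*Proof.* Put $p=9/m$ and $z=me^{-5.7}$. Give a graph $J$ on $[j]$ the weight $p^{e(J)}z^j/j!$. Define three total weights:

* $W_0$, for all graphs with $j\le m/2$;
* $W_1$, for all graphs with $m/2<j\le m$;
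* $W_2$, for all graphs of any order that have an $m$-certificate.

The block decomposition gives
$$\frac{Zz^N}{N!}\le W_0\sum_{i=1}^{2q}(W_1+W_2)^i.\tag{3}$$

Since $j!\ge(j/e)^j$, the graphs on $j=km$ vertices have total weight
$$(1+p)^{\binom j2}z^j/j!\le e^{m(\eta(k)+Q(k))}.$$
For $k\le1/9$ we have $\eta(k)+Q(k)\le\eta(k)-4.2k\le e^{-5.2}<0.006$. On $[1/9,1]$, the function $\eta+Q$ is convex and is at most $-0.2$ at both ends. Hence
$$W_0\le e^{(0.006+o(1))m},\qquad W_1\le e^{(-0.2+o(1))m}.$$

To bound $W_2$, fix $|K|=km$, $|A|=am$ and $|B|=bm$, and put $t=a+1.2b$. These vertices and the edges among them contribute a factor of at most
$$\exp\big(m[\eta(k)+\eta(a)+\eta(b)+Q(k+a+b)]\big).$$

Root each tree of $J[T]$ at its vertex adjacent to $L$. A vertex of $T$, together with its edge towards $L$ and its possible edges to $B$, has weight $zp(1+p)^{bm}\le\xi:=9e^{9b-5.7}$. So the total weight of one hanging tree is at most the generating function of rooted trees,
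$$\kappa=\sum_{j\ge1}j^{j-1}\xi^j/j!.$$
Sorting the trees by height shows that $\kappa$ is the limit of the iteration $x\mapsto\xi e^x$ started at 0. The number $\kappa_0=0.04+1.8b$ satisfies $\xi e^{\kappa_0}\le\kappa_0$. By convexity it suffices to check this at $b=0$ and $b=1/4$, where it reads $9e^{-5.66}\le0.04$ and $9e^{-2.96}\le0.49$. Therefore $\kappa\le\kappa_0$.

A vertex of $L$, together with its hanging trees and its possible edges to $A\cup B$, thus has weight at most
$$z(1+p)^{(a+b)m}e^{\kappa_0}\le me^{9t-5.66}\le mE(t).$$
By (C2) and (C3), a component of $J[L\cup T]$ is of one of two kinds.

* It has one vertex of $L$, with at most one edge to $K$. The total weight is at most $(1+9k)\,mE(t)$.
* It has two adjacent vertices of $L$, with no edges to $K$. The total weight is at most $p(mE(t))^2/2=4.5\,mE(t)^2$.

By the exponential formula, $L\cup T$ contributes a factor of at most $\exp(m[(1+9k)E(t)+4.5E(t)^2])$. There are $O(m^2)$ choices of $(k,a,b)$, so Lemma 7 gives $W_2\le e^{(-0.02+o(1))m}$.

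Finally, $N!/z^N=\exp(qm(\log q+4.7)+o(m))$. The lemma now follows from (3). ∎

**Proof of Theorem 1(a).** Apply Proposition 6 and Lemma 8 with $\mu=9$. For $r=2$, take $q=3$ and $c=20.99$. Then
$$2\Psi(3,9)<34.772<34.785<20.99\log\frac{81e}{41.98}.$$
For $r=3$, take $q=5$ and $c=55.9$. Then
$$3\Psi(5,9)<94.62<94.99<55.9\log\frac{225e}{111.8}.\qquad∎$$

**Proof of Theorem 1(b).** Consider a certified block on $j$ given vertices. There are at most $5^j$ choices for its certificate. By (C1), at most $jm/2$ pairs lie inside $K$ or meet $A\cup B$. By (C2) and (C3), all other edges can be assigned injectively to endpoints. So the sum of $p^{e(J)}$ over the possible graphs on this block is at most
$$5^j(1+pj)^je^{\mu j/2}.$$
For a block with $j\le m$, the sum is at most $e^{\mu j/2}$.

There are polynomially many sequences of block sizes $(j_i)$, and each corresponds to at most $\prod_i(N/j_i)^{j_i}$ partitions of $[N]$. The exceptional block contributes at most $e^N$ to this product. Every other block satisfies $(N/j_i)(1+pj_i)\le q(\mu+2)$. Hence
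$$\Psi(q,\mu)\le q\big(\log(5eq(\mu+2))+\mu/2\big).$$
Fix $\varepsilon>0$, and take $q=\lceil(e+\varepsilon)r\rceil$, $\mu=2\log r$ and $c=qr\log r$. As $r\to\infty$ we have $r\Psi(q,\mu)\le(2+o(1))c$. On the other hand,
$$c\log\frac{e\mu q^2}{2c}\ge\big(1+\log(e+\varepsilon)\big)c.$$
So Proposition 6 applies for all large $r$. ∎

## 6. The lower bound

Following Alon [1] and Bal and DeBiasio [2], we divide the graph into connected parts and label the parts at random. Edges within a label class will be red and all other edges blue. We add two ingredients. We bound blue paths by the number of vertices with at least two blue edges. We also choose the partition so that correlated edges at a vertex are paid for by extra edges inside the parts.

Given a vertex partition, call a vertex *doubled* if it has two neighbours in a single part other than its own. Given labels on the parts, call a vertex *bad* if at least two of its neighbours have a label different from its own.

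**Lemma 9.** Let $1.5\le x<4.6$ and $\beta=1/(9.2-2x)$. There is a probability vector $(p_i)$, with at most five entries and $\max p_i\le1/x$, such that the following holds. Label the parts independently according to $(p_i)$. Then a vertex with $d$ neighbours outside its part is bad with probability at most $\beta d$ if it is not doubled, and at most $\beta(d+2)$ if it is doubled.

*Proof.* Note that $\beta>0.161$, and that $\beta>0.19$ when $x\ge2$. For a vertex that is not doubled, the probability is
$$b_d=\sum_ip_i\,\mathbb P\big(\mathrm{Bin}(d,1-p_i)\ge2\big).$$
We have $b_0=b_1=0$ and $b_{d+1}-b_d=\sum_i p_i\cdot d(1-p_i)^2p_i^{d-1}$. This increment is at most $3/16$ for $d=3$, and less than $0.14$ for $d=4,5$. Also $7\beta>1$. So it suffices to check $b_d\le\beta d$ for $d=2,3,4$, and only for $d=2,3$ when $x\ge2$.

*Case $x\le2$.* Use $(1/x,\,1-1/x)$ and put $u=(x-1)/x^2$. Then $b_2=u$, $b_3=u+4u^2$ and $b_4=u+7u^2$. The required inequalities follow from these bounds.

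| range of $x$ | $u\le$ | $\beta\ge$ |
|---|---|---|
| $[3/2,\,5/3]$ | 0.24 | 0.161 |
| $[5/3,\,7/4]$ | 0.245 | 0.17 |
| $[7/4,\,2]$ | 0.25 | 0.175 |

*Case $2<x\le3$.* Use $(1/x,\,1/x,\,z)$, where $z=1-2/x\le1/3$. The function $\beta=(1-z)/(5.2-9.2z)$ is convex on $[0,1/3]$. Its tangent at $z=0.15$ gives $\beta\ge0.181+0.274z$. We have
$$b_2=\tfrac14+\tfrac54z-\tfrac94z^2+\tfrac34z^3\le\tfrac14+\tfrac54z-2z^2\le0.362+0.548z\le2\beta.$$
The function
$$b_3=\tfrac12+\tfrac54z-\tfrac34z^2-\tfrac{13}4z^3+\tfrac94z^4$$
is concave on $[0,1/3]$. Its tangent at $z=0.15$ gives $b_3\le0.536+0.836z\le3\beta$.

*Case $x>3$.* For $x\le4$, use four equal probabilities. Then $b_2=9/16$, $b_3=27/32$ and $\beta\ge5/16$. For $x>4$, use five equal probabilities. Then $\beta>1/2$ and there is nothing to check.

Now let the vertex be doubled. If $d\le3$, it can be bad only when the repeated part has a label different from its own. This has probability $1-\sum p_i^2$, which is at most $4\beta$ in each case. If $d=4$ and $x\le2$, the vertex is not bad when its own part, the repeated part and the part of a third outside neighbour share a label. So it is bad with probability at most $1-\sum p_i^3\le3/4<6\beta$. In all remaining cases $\beta(d+2)>1$. ∎

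**Proof of Theorem 1(c).** Fix $c<4.6$. Suppose that for infinitely many $n$ there is a graph $G$ with $M\le cn$ edges in which every 2-colouring has a monochromatic $P_n$. We may assume that $G$ is connected, so its order $N$ is at most $M+1$.

We also have $N\ge3n/2-O(1)$, by the classical colouring of Gerencsér and Gyárfás. Otherwise we could colour the edges inside a set of at most $n-1$ vertices red, leaving at most $n/2-1$ vertices to cover all blue edges.

Pass to a subsequence along which $N/n\to x_0\in[1.5,c]$. Choose $x$ with $x_0<x<x_0+4.6-c$, and take $\beta$ and $(p_i)$ from Lemma 9. Then $2\beta(c-x_0)<1-3\alpha$ for some $\alpha>0$.

Let $\varepsilon>0$ be small. Implicit constants below do not depend on $\varepsilon$. Let $S$ be the set of vertices of degree above $\Delta=\lceil10/\varepsilon\rceil$, so that $|S|\le\varepsilon n$. Put $G'=G-S$.

*Choosing the partition.* For a partition $\mathcal P$ of $V(G')$ into connected parts, put
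$$\nu(\mathcal P)=\sum_{X\in\mathcal P}\big(e(G'[X])-|X|+1\big).$$
Every term is nonnegative, and merging two adjacent parts does not decrease $\nu$. Let $\nu_k\in[0,M]$ be the maximum of $\nu$ over such partitions with parts of size at most $k$.

Put $k_0=\lceil1/\varepsilon\rceil$ and $k_{i+1}=4\Delta(\Delta+1)k_i^2$. For some $i\le5/\varepsilon^2$ we have
$$\nu_{k_{i+1}}\le\nu_{k_i}+\varepsilon^2n.\tag{4}$$
Write $k=k_i$, and start from a partition attaining $\nu_k$. While two adjacent parts both have fewer than $k$ vertices, merge them. Then merge each remaining part with fewer than $k$ vertices into an adjacent part, unless it is a component of $G'$.

The resulting partition $\mathcal P$ has parts of size at most $2k+2\Delta k^2\le4\Delta k^2$, and $\nu:=\nu(\mathcal P)\ge\nu_k$.

Let $G'$ have $\omega$ components. Then $|\mathcal P|\le N/k+\omega$. Since $G$ is connected, at least $\omega-1$ edges meet $S$. Exactly $N-|S|-|\mathcal P|+\nu$ edges lie inside parts. So the number $C$ of edges between different parts satisfies
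$$C\le M-N-\nu+O(\varepsilon n).\tag{5}$$

*Counting doubled vertices.* Let $D$ be the number of doubled vertices of $G'$. For each of them, fix a *target*: another part that contains two of its neighbours.

Dissolve each part independently with probability $\varepsilon$. A doubled vertex in a dissolved part joins its target if the target is not dissolved. All other vertices of dissolved parts become singletons. The new parts are connected and have size at most $k_{i+1}$. Each vertex that joins a part increases that part's term in $\nu$ by at least 1. Taking expectations and using (4),
$$(1-\varepsilon)\nu+\varepsilon(1-\varepsilon)D\le\nu+\varepsilon^2n.$$
Hence $D\le\nu+O(\varepsilon n)$. Together with (5), this gives
$$C+D\le M-N+O(\varepsilon n).$$

*The colouring.* Label the parts of $\mathcal P$ independently according to $(p_i)$. By Lemma 9, the expected number of bad vertices of $G'$ is at most
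$$\beta(2C+2D)\le2\beta\big(M-N+O(\varepsilon n)\big)\le(1-3\alpha)n,$$
provided $\varepsilon$ is small and $n$ is large. By Markov's inequality, with probability at least $\alpha$ there are at most $(1-2\alpha)n$ bad vertices.

The parts have size bounded independently of $n$. By Chebyshev's inequality, a.a.s. every label class has at most $N/x+o(n)<n$ vertices. Fix a labelling with both properties.

Colour an edge red if it lies in $G'$ and its ends have the same label. Colour all other edges blue. Every red component has fewer than $n$ vertices. On a blue path, every interior vertex is bad, lies in $S$, or is next to a vertex of $S$ on the path. So a blue path has at most $(1-2\alpha)n+3|S|+2<n$ vertices. This contradicts the choice of $G$. ∎

## References

[1] N. Alon, On the edge-expansion of graphs, *Combin. Probab. Comput.* 6 (1997), 145–152.

[2] D. Bal and L. DeBiasio, New lower bounds on the size-Ramsey number of a path, *Electron. J. Combin.* 29 (2022), P1.18.

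[3] J. Beck, On size Ramsey number of paths, trees, and circuits. I, *J. Graph Theory* 7 (1983), 115–129.

[4] C. Beke, A. Li and J. Sahasrabudhe, The multicolour size Ramsey number of a path, arXiv:2511.16656.

[5] I. Ben-Eliezer, M. Krivelevich and B. Sudakov, The size Ramsey number of a directed path, *J. Combin. Theory Ser. B* 102 (2012), 743–755.

[6] A. Dudek and P. Prałat, On some multicolor Ramsey properties of random graphs, *SIAM J. Discrete Math.* 31 (2017), 2079–2092.

[7] A. Dudek and P. Prałat, Note on the multicolour size-Ramsey number for paths, *Electron. J. Combin.* 25 (2018), P3.35.

[8] J. Edmonds, Maximum matching and a polyhedron with 0,1-vertices, *J. Res. Nat. Bur. Standards* 69B (1965), 125–130.

[9] M. Krivelevich, Long cycles in locally expanding graphs, with applications, *Combinatorica* 39 (2019), 135–151.

[10] C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics 1989*, Cambridge University Press, 148–188.
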